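\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\s}{\mathbf s}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Infinite cycles for compact Lie groups]{Infinite cycles in the homological homotopy fixed point spectral sequence of a compact Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group $G$ of $p$-rank $n$ act on a commutative $S$-algebra $R$, and let $x \in H_t(R;\F_p)$ survive to the $E^r$-term of the homological homotopy fixed point spectral sequence. We prove that every $n$-fold iterated Dyer--Lashof operation on $x$ of degree less than $p^nt + (p^n-p^{n-1})(r-c)$ is an infinite cycle, where $c$ depends only on $G$ and $p$. For a torus one can take $c=n$, and for the circle this is the range found by Bruner and Rognes. The number $n$ of operations is best possible, and so is the range, up to the value of $c$. We determine all operations that produce infinite cycles from sufficiently long-lived classes. In weight $p^n$ we also determine, up to a bounded error, how long the class must survive. The answer is given by the Dickson invariants.
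\end{abstract}

\maketitle

\section{Introduction}

This paper is about the differentials that commutativity forces to vanish in a homotopy fixed point spectral sequence, when the group of equivariance is an arbitrary compact Lie group. We first recall what is known for the circle.

Fix a prime $p$, and take all homology and cohomology with $\F_p$-coefficients. Let $G$ be a compact Lie group, acting on a commutative $S$-algebra $R$ through commutative $S$-algebra maps. The skeleton filtration of $BG$ gives a homological homotopy fixed point spectral sequence
\begin{equation}
E^2_{s,t} = H^{-s}(BG; H_t(R)) \Longrightarrow H^c_{s+t}(R^{hG}) \,,
\label{ss}
\end{equation}
conditionally convergent to the continuous homology of $R^{hG}$. Bruner and Rognes \cite{BR05} studied it for the circle group $\T$ and its finite subgroups, as a step from topological Hochschild homology towards algebraic $K$-theory.

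To state their theorem uniformly in $p$, we use the lower indexed Dyer--Lashof operations $Q_a \colon H_t(R) \to H_{pt+a}(R)$, defined by the generators $e_a \in H_a(C_p)$ for $a \ge 0$. For $p=2$ we have $Q_a = Q^{t+a}$. For $p$ odd, $Q_a$ is a unit multiple of $\beta^\epsilon Q^i$ when $a = (2i-t)(p-1)-\epsilon$, and is zero otherwise. If $G=\T$, $r$ is even and $x \in E^r_{0,t} \subset H_t(R)$, then by \cite[Theorem~5.1]{BR05} the classes
\begin{equation}
Q_a(x) \qquad\text{with}\qquad a < (p-1)(r-1)
\label{br}
\end{equation}
are infinite cycles, as is one further ``companion'' class.

The homological approach has since been pursued in \cite{AKQ}, \cite{AKS} and \cite{LNR26}, again for the circle and its subgroups. Larger groups arise as soon as topological Hochschild homology is iterated: the $n$-fold iterate carries an action of $\T^n$, whose fixed points and homotopy fixed points are studied in \cite{CDD11}, \cite{Ve18} and \cite{Zh26}. One can apply \eqref{br} to one circle factor of a torus at a time, but we know of no earlier vanishing theorem of this kind for general $G$.

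Recall that the \emph{$p$-rank} of $G$ is the largest $n$ for which $G$ contains $(\Z/p)^n$. We assume that $n \ge 1$, since otherwise \eqref{ss} is concentrated on the vertical axis. Here is our main result.

\begin{thm}
\label{tA}
Let $G$ be a compact Lie group of $p$-rank $n$. There is an integer $c \ge 1$, depending only on $G$ and $p$, with the following property. If $R$ is a $G$-equivariant commutative $S$-algebra and $x \in H_t(R)$ survives to the $E^r$-term of \eqref{ss}, then $Q_{a_1} \cdots Q_{a_n}(x)$ is an infinite cycle whenever
$$
a_1 + p a_2 + \dots + p^{n-1} a_n < (p^n - p^{n-1})(r-c) \,.
$$
One can take $c=n$ if $G$ is a torus, or more generally if $G$ is connected and $H_*(G;\Z)$ has no $p$-torsion.
\end{thm}

For $G = \T$ this is the range \eqref{br}. The theorem has a refinement that admits a converse. An \emph{operation of weight $w$ and index $j$} on classes of degree $t$ is an element $\theta \in H_j(\Sigma_w; \F_p(t))$, where $\F_p(t)$ is the $t$-th power of the sign representation. It takes $x \in H_t(R)$ to $\theta(x) \in H_{wt+j}(R)$. The $n$-fold composite in Theorem~\ref{tA} has weight $p^n$, and its index is the left hand side of the inequality. Call $\theta$ \emph{$r$-permanent} if $\theta(x)$ is an infinite cycle for every $R$ and every $x \in E^r_{0,t}$. Let $\mathfrak d \subset H^*(\Sigma_{p^n})$ be the ideal generated by the Chern classes
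$$
\gamma_i = c_{p^n-p^i} \qquad (0 \le i < n)
$$
of the permutation representation.

\begin{thm}
\label{tB}
Let $G$ be a compact Lie group of $p$-rank $n$.

{\rm(a)} There is a constant $c'$, depending only on $G$ and $p$, such that a linear combination $\theta$ of $n$-fold composites with $\theta \cap \mathfrak d^m = 0$ is $r$-permanent for all $r \ge 2m + c'$.

{\rm(b)} Conversely, an $r$-permanent operation $\theta$ of weight $p^n$ is a linear combination of $n$-fold composites, and $\theta \cap \mathfrak d^m = 0$ whenever $r \le 2m - \dim G$.

{\rm(c)} An operation of any weight is $r$-permanent for some $r$ if and only if it is a polynomial in composites of $n$ or more Dyer--Lashof operations.

{\rm(d)} For $G = (\Z/p^2)^n$ with $n \ge 2$, the operation $x \mapsto x^{p^n}$ on classes of degree~$0$ is not $n$-permanent.
\end{thm}

\begin{remark}
By (c), no nonzero composite of fewer than $n$ operations always gives an infinite cycle. By (b), the coefficient $p^n - p^{n-1}$ in Theorem~\ref{tA} cannot be increased for any $G$; see Remark~\ref{rslope}. One might hope that $c=1$ always works, as it does for the circle, but (d) shows that this is false. For $G = (\Z/p^2)^n$ we must have $c \ge n$, and our proof gives $c = 2n$. We do not determine the least value of $c$. In particular, we do not know whether $c=1$ works for tori of rank at least two.
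\end{remark}

Theorem~\ref{tA} is empty for $r \le c$. By allowing longer composites we recover the exact range \eqref{br}, together with a companion class, for every group and every $r \ge 2$. When $p=2$ or $t+r-1$ is even, let $\xi$ denote the operation on classes of degree~$t$ given by $Q^{t+r-1}$ for $p=2$ and by $Q^{(t+r-1)/2}$ for $p$ odd. It is a unit multiple of $Q_{(p-1)(r-1)}$, and it can be iterated.

\begin{thm}
\label{tC}
For each compact Lie group $G$ and each $r \ge 2$ there is an integer $\ell_0$ such that the following hold, for all $\ell \ge \ell_0$, all $R$ and all $x \in E^r_{0,t}$.

{\rm(a)} If $a_i < (p-1)(r-1)$ for all $i$, then $Q_{a_1} \cdots Q_{a_\ell}(x)$ is an infinite cycle.

{\rm(b)} Suppose that $p=2$ or that $t+r-1$ is even. Let $W \subset H_{t+r-1}(R)$ be a finite $G$-invariant subspace such that $d^r(x)$ is represented in $H^r(BG; W)$, and write $\prod_{w \in W}(\tau - w) = \sum_i \phi_i \tau^{p^i}$. Then
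$$
\sum_i \phi_i^{p^\ell} \cdot \xi^{\ell+i}(x)
$$
is an infinite cycle.
\end{thm}

The bound on the $a_i$ is sharp whenever $H^r(BG) \ne 0$; see Remark~\ref{rcochain}. For $G=\T$, $W = \F_p\{\delta x\}$ and $\ell=0$, the sum in (b) becomes the companion class $\xi(x) - (\delta x)^{p-1}x$ of \cite[Theorem~5.1(a),(c)]{BR05}. Their third companion class, $x^{p-1}\delta x$ for $p$ odd and $t$ even, is not generalized here.

From \cite{BR05} we take the description of differentials as obstructions to extending equivariant maps, and the use of extended powers as universal examples. The proof there computes the spectral sequence of the universal example. We instead construct enough homotopy fixed classes in it directly. Section~2 fixes the setting. Section~3 reduces the problem to a lifting problem for a $p^n$-fold join, using the relation between Dyer--Lashof operations and Dickson invariants that goes back to Madsen \cite{Mad75} and M\`ui \cite{Mu85}. Section~4 solves the lifting problem with Koszul objects, of the kind used by Benson and Carlson \cite{BC87}, which equate Dickson invariants of $(\Z/p)^n$ with their counterparts in $H^*(BG)$. The vanishing theorems follow in Section~5, and the converses in Section~6. In Section~7 we deduce that \eqref{ss} collapses at a finite stage whenever $H_*(R)$ is a finitely generated algebra.

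\section{The spectral sequence}

In this section we express survival in \eqref{ss} in terms of modules over $k = H\F_p$.

For a space $B$, let $\D(B)$ be the symmetric monoidal stable $\infty$-category of local systems of $k$-modules on $B$. A class in $H^i(B)$ is a map $k \to \Sigma^i k$ in $\D(B)$, and so acts on every object. For a fibration $Z \to B$ let $k[Z]$ be the local system of chains on the fibers, and define $C(Z)$ by the cofiber sequence
$$
k[Z] \longrightarrow k \longrightarrow C(Z) \,.
$$
For a fiberwise join there is an equivalence $C(Z * Z') \simeq C(Z) \otimes C(Z')$ under $k$. If $Z$ is the sphere bundle of an $\F_p$-oriented vector bundle, then the Thom isomorphism identifies $k \to C(Z)$ with the Euler class. The objects of $\D(BG)$ are the $k$-modules with $G$-action. For a $G$-space $Z$ we use the same notations $k[Z]$ and $C(Z)$, by way of the Borel construction.

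Choose a CW model for $BG$ with one vertex and finite skeleta, and let $X_r \subset EG$ be the preimage of the $(r-1)$-skeleton. Then $X_1 = G$, and $X_r$ is an $(r-2)$-connected finite free $G$-CW complex. The spectral sequence \eqref{ss} comes from the homology of the tower of spectra $F(X_{r+}, R)^G$, and $H^c_*(R^{hG})$ is the limit of these homology groups. Put $A = k \wedge R$. Since $X_r$ is finite and free,
$$
H_*(F(X_{r+}, R)^G) \cong \pi_* F(X_{r+}, A)^G \,.
$$
Thus \eqref{ss} is the homotopy fixed point spectral sequence of $A$; compare \cite[\S2]{BR05}. From now on $A$ may be any commutative algebra in $\D(BG)$.

For $M \in \D(BG)$, we say that a class in $\pi_* M$ \emph{lifts} if it is in the image of $\pi_*(M^{hG})$. The classes in $\pi_* A$ that lift are closed under products and Dyer--Lashof operations.

\begin{lemma}
\label{lsurv}
Let $M \in \D(BG)$ and $x \in \pi_t M$.

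{\rm(a)} The class $x$ survives to the $E^r$-term if and only if the corresponding map $\Sigma^t k[G] \to M$ extends over $\Sigma^t k[X_r]$.

{\rm(b)} If $x$ lifts, it is an infinite cycle. The converse holds if $\pi_* M$ is finite in each degree.
\end{lemma}

\begin{proof}
Part (a) and the first claim of (b) restate the definition of the spectral sequence of a tower. For the converse, the extensions of $x$ in the groups $\pi_t F(X_{r+}, M)^G$ form a tower of nonempty finite sets. Its limit is nonempty, and any element of the limit comes from $\pi_t(M^{hG})$ by the Milnor exact sequence.
\end{proof}

All the infinite cycles in Theorems~\ref{tA}, \ref{tB} and~\ref{tC} will be shown to lift. In particular, they come from $H^c_*(R^{hG})$.

\section{Operations}

In this section $n$ is any positive integer, $V = (\Z/p)^n$ and $N = p^n$.

For $x \in \pi_t A$, the class $\theta(x)$ is the image of $\theta$ under
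$$
((\Sigma^t k)^{\otimes w})_{h\Sigma_w} \xrightarrow{x^{\otimes w}} (A^{\otimes w})_{h\Sigma_w} \longrightarrow A \,.
$$
Embed $V$ in $\Sigma_N$ by its regular action, and write $\R[V] = \R \oplus \bar\rho$. This representation is $\F_p$-orientable and $\F_p(t)$ restricts trivially to $V$. So each $\alpha \in H_j(V)$ defines an operation $x \mapsto \alpha(x)$ of weight $N$ and index $j$. The following is classical; see also \cite{Mu85}.

\begin{lemma}
\label{lcomp}
The image of $H_j(V) \to H_j(\Sigma_N; \F_p(t))$ is the span of the $n$-fold composites $Q_{a_1} \cdots Q_{a_n}$ of index $j$.
\end{lemma}

\begin{proof}
Write $V = C_p \times V'$. The regular embedding factors through the diagonal $C_p \times V' \to C_p \wr V'$. By Steenrod's calculation of this diagonal \cite[9.1]{May70}, its image in homology is the span of the classes $e_a \otimes \alpha^{\otimes p}$ with $\alpha \in H_*(V')$. Up to a unit, such a class gives the operation $Q_a(\alpha(x))$. Now use induction on $n$.
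\end{proof}

The restrictions of the $\gamma_i$ to $V$ are, up to sign, the Dickson invariants \cite{Wi83}. They are given by
\begin{equation}
\prod_{\chi} (\tau + c_1(\chi)) = \tau^N + \sum_{i=0}^{n-1} \gamma_i \tau^{p^i} \,,
\label{dickson}
\end{equation}
where $\chi$ runs over the complex characters of $V$. Let $\omega \in H^{N-1}(V)$ be the Euler class of $\bar\rho$, so that $\omega^2 = \pm\gamma_0$. The classes $\omega, \gamma_1, \dots, \gamma_{n-1}$ form a homogeneous system of parameters in the Cohen--Macaulay algebra $H^*(V)$. Hence $H^*(V)$ is finite and free over the polynomial algebra that they generate.

Let $\mathfrak a_h \subset H^*(V)$ be the ideal generated by the monomials
$$
\omega^{i_0} \gamma_1^{i_1} \cdots \gamma_{n-1}^{i_{n-1}} \qquad\text{with}\qquad i_0 + 2(i_1 + \dots + i_{n-1}) \ge h \,.
$$
Note that $\mathfrak a_{2m} = (\gamma_0, \dots, \gamma_{n-1})^m$. We view $\alpha \in H_j(V)$ as a functional on $H^*(V)$, and say that it has \emph{order less than $h$} if it vanishes on $\mathfrak a_h$.

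\begin{lemma}
\label{lorder}
Let $\alpha \in H_j(V)$.

{\rm(a)} If $j < (p^n - p^{n-1})h$, then $\alpha$ has order less than $h$.

{\rm(b)} If $\alpha$ has order less than $h$ and $d \ge 0$, then $\alpha = \alpha' \cap \omega^d$ for some $\alpha'$ of order less than $h+d$.
\end{lemma}

\begin{proof}
(a) We have $|\omega| \ge p^n - p^{n-1}$ and $|\gamma_i| \ge 2(p^n - p^{n-1})$, so $\mathfrak a_h$ is zero in degree~$j$.

(b) Multiplying the monomials in $\omega, \gamma_1, \dots, \gamma_{n-1}$ by a homogeneous module basis gives an $\F_p$-basis of $H^*(V)$. For $g$ in this basis set $\alpha'(\omega^d g) = \alpha(g)$, and let $\alpha'$ vanish on the remaining basis elements.
\end{proof}

Let $J_r$ be the join of $N$ copies of $X_r$, indexed by $V$. It is a $(G \times V)$-space, with $G$ acting diagonally and $V$ permuting the copies. It is $(Nr-2)$-connected, so the projection
\begin{equation}
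H_i((J_r)_{hV}) \longrightarrow H_i(V)
\label{proj}
\end{equation}
is an isomorphism for $i \le Nr-2$.

\begin{prop}
\label{pjoin}
Let $x \in \pi_t A$ survive to the $E^r$-term. Then there is a map
$$
\psi \colon \Sigma^{Nt-N+1} k[J_r]_{hV} \longrightarrow A
$$
in $\D(BG)$ with the following property. If $j < N(r-1)$ and $\tilde\eta \in H_{j+N-1}((J_r)_{hV})$ projects to $\eta \in H_{j+N-1}(V)$, then $\psi_*(\tilde\eta) = \pm(\eta \cap \omega)(x)$.
\end{prop}

\begin{proof}
The part of $J_r$ where all join coordinates are positive is the product of $X_r^V$ with an open simplex, and this simplex is $V$-homeomorphic to $\bar\rho$. Collapsing the complement gives a $(G \times V)$-map $J_{r+} \to S^{\bar\rho} \wedge (X_r^V)_+$. Choose an extension $x' \colon \Sigma^t k[X_r] \to A$ of $x$. Using Thom isomorphisms, define $\psi$ as the composite
$$
\Sigma^{Nt-N+1} k[J_r]_{hV} \longrightarrow ((\Sigma^t k[X_r])^{\otimes V})_{hV} \xrightarrow{(x')^{\otimes V}} (A^{\otimes V})_{hV} \longrightarrow A \,.
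$$

To evaluate $\psi_*$ we may forget the $G$-action. Let $o \in X_r$ be the identity element of $G = X_1$, and let $b \in J_r$ be the barycenter of the simplex spanned by the $N$ copies of $o$. This is a $V$-fixed point, so it provides a section of \eqref{proj}. Since $j+N-1 \le Nr-2$, the class $\tilde\eta$ is the image of $\eta$ under that section. On $\{b\}_+$ the collapse map is the zero section $S^0 \to S^{\bar\rho}$ at the point $(o, \dots, o)$. The zero section induces cap product with $\omega$, and $x'$ restricts to $x$ at $o$.
\end{proof}

A first consequence is a finite survival estimate. Estimates of this type are familiar for operations in spectral sequences; compare \cite{Ha}.

\begin{cor}
\label{csurv}
If $x$ survives to the $E^r$-term and $\alpha \in H_j(V)$ with $j < N(r-1)$, then $\alpha(x)$ survives to the $E^{r'}$-term, where $r' = N(r-1) + 1 - j$.
\end{cor}

\begin{proof}
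Write $\alpha = \eta \cap \omega$, with $\eta$ of degree $i = j+N-1$. As $G$ acts trivially on $k_{hV}$, the class $\eta$ gives a map $\Sigma^i k[X_{r'}] \to \Sigma^i k \to k_{hV}$ in $\D(BG)$. The source is built from free cells of dimension at most $i + r' - 1 = Nr-1$, and the homotopy of $C(J_r)_{hV}$ vanishes below degree $Nr$. Hence the map factors through $k[J_r]_{hV}$. Compose with $\psi$ and apply Lemma~\ref{lsurv}(a).
\end{proof}

\section{Koszul objects}

From now on $n$ is the $p$-rank of $G$. In view of Proposition~\ref{pjoin}, we must find classes in $\pi_*(k[J_r]_{hV})$ that lift. We obtain them from certain objects of $\D(B)$, where $B = BG \times BV$.

Embed $G$ in a product $U$ of unitary groups. Let $T = \T^d$ be the diagonal maximal torus of $U$, so that $d \ge n$ and $H^*(BT) = \F_p[y_1, \dots, y_d]$. Write
\begin{equation}
\prod_{\lambda \in \F_p^d} (\tau + \lambda_1 y_1 + \dots + \lambda_d y_d) = \tau^{p^d} + \sum_{l=0}^{d-1} \zeta_l \tau^{p^l} \,.
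\label{zeta}
\end{equation}
The $\zeta_l$ are symmetric polynomials, so they lie in $H^*(BU)$ and restrict to $H^*(BG)$.

An elementary abelian $p$-subgroup of $G$ is conjugate in $U$ to a subgroup of $T$, on which the $y_j$ span a vector space of dimension at most $n$. There the polynomial \eqref{zeta} becomes a $p^{d-n}$-th power, so $\zeta_l$ restricts to zero for $l < d-n$. By Quillen's theorem \cite[7.1]{Qu71}, a class in $H^*(BG)$ that vanishes on all elementary abelian $p$-subgroups is nilpotent. We may therefore choose $\nu \ge 0$ such that $\zeta_l^{p^\nu} = 0$ in $H^*(BG)$ for all $l < d-n$. Put
\begin{equation}
q = p^{d-n+\nu} \qquad\text{and}\qquad c = (2q-1)d + \dim U - \dim G \,.
\label{const}
\end{equation}
For $G = U = \T^n$ we can take $q=1$, and then $c=n$. For $G = (\Z/p^2)^n \subset \T^n = U$ we can take $q=1$, and then $c=2n$.

Define homogeneous classes
$$
f_i = \gamma_i^q - \zeta_{d-n+i}^{p^\nu} \in H^{2q(N-p^i)}(B) \qquad (0 \le i < n) \,,
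$$
where the first term comes from $BV$ and the second from $BG$. For a cohomology class $f$, let $K(f) \to k$ be the fiber of $f \colon k \to \Sigma^{|f|}k$. For a sequence $\s = (s_0, \dots, s_{n-1})$ of non-negative integers, with sum $|\s|$, let
$$
K_\s = K(f_0^{s_0+1}) \otimes \dots \otimes K(f_{n-1}^{s_{n-1}+1}) \,,
$$
with its augmentation $\epsilon \colon K_\s \to k$. We need two facts about these objects.

\begin{prop}
\label{plift}
Let $\alpha' \in H_*(V)$ vanish on the ideal $(\gamma_0^q, \dots, \gamma_{n-1}^q)^m$. Then $\alpha'$ is a sum of classes $\epsilon_*(\kappa)$, where $|\s| < m$ and $\kappa \in \pi_*((K_\s)_{hV})$ is a class that lifts.
\end{prop}

\begin{proof}
For $M \in \D(B)$ put $\Lambda(M) = \pi_*((M_{hV})^{hG})$. Then
$$
\Lambda(k) = \prod_i H^i(BG) \otimes H_{*+i}(V)
$$
is the graded $H^*(BG)$-linear dual of $H^*(B)$. The forgetful map $\Lambda(k) \to H_*(V)$ is reduction modulo the positive degree part of $H^*(BG)$.

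Let $g$ range over a homogeneous basis of $H^*(V)$ over $\F_p[\gamma_0^q, \dots, \gamma_{n-1}^q]$. The classes $f^\s g = f_0^{s_0} \cdots f_{n-1}^{s_{n-1}} g$ reduce to the $\F_p$-basis $\{\gamma^{q\s} g\}$ of $H^*(V)$, so they form a basis of $H^*(B)$ over $H^*(BG)$. It follows that in $\Lambda(k)$ each $f_i^{s_i+1}$ acts surjectively on the common kernel of the preceding ones. By the long exact sequences of the successive fibers, $\epsilon$ identifies $\Lambda(K_\s)$ with the common kernel of all the $f_i^{s_i+1}$.

This kernel contains the functional dual to $f^\s g$, which reduces to the class in $H_*(V)$ dual to $\gamma^{q\s} g$. By hypothesis, $\alpha'$ is a linear combination of such dual classes with $|\s| < m$.
\end{proof}

\begin{prop}
\label{pfactor}
Suppose that $|\s| < m$ and
\begin{equation}
r - 1 \ge 2q(m+d-1) - 2d + \dim U - \dim G \,.
\label{dim}
\end{equation}
Then the composite
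$$
K_\s \xrightarrow{\ \epsilon\ } k \xrightarrow{\omega^{d-1}} \Sigma^{(d-1)(N-1)} k
$$
factors in $\D(B)$ through the augmentation from $\Sigma^{(d-1)(N-1)} k[J_r]$.
\end{prop}

The point is that the power of $\omega$ does not depend on $m$. The proof takes place over the flag bundle
$$
\pi \colon B' = (EG \times_G U/T) \times BV \longrightarrow B \,.
$$
Let $L_1, \dots, L_d$ be the tautological $U$-equivariant line bundles on $U/T$. Their Chern classes in $H^2(B')$ are the images of the $y_j$. Let $Y \to U/T$ be the fiber product of the unit sphere bundles of the $d$ bundles $L_j^{\oplus q} \otimes \C[V]$, and let $Y^{*m}$ be its $m$-fold fiberwise join. These are $(G \times V)$-spaces over $U/T$, so they define fibrations over $B'$.

\begin{lemma}
\label{lnil}
If $|\s| < m$, then the composite $\pi^* K_\s \to k \to C(Y^{*m})$ is null in $\D(B')$.
\end{lemma}

\begin{proof}
We first show that $f = f_i$ acts trivially on $K(f)$; for finite groups, compare \cite{Ca87}. The class $f$ is pulled back from a nonzero class, also called $f$, in the polynomial algebra $H^*(BU \times B\T^n)$. It suffices to argue over that base. The map $f \colon K(f) \to \Sigma^{|f|}K(f)$ becomes null in $\Sigma^{|f|}k$, so it factors through a map $K(f) \to \Sigma^{2|f|-1}k$. Since $f$ is not a zero divisor, the graded group of maps $K(f) \to \Sigma^* k$ is $H^*(BU \times B\T^n)/(f)$. This is zero in odd degrees, which proves the claim.

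Consequently, the ideal $(f_0, \dots, f_{n-1})$ of $H^*(B')$ acts trivially on the object $K = \pi^*(K(f_0) \otimes \dots \otimes K(f_{n-1}))$. By \eqref{dickson}, the Euler class of $L_j^{\oplus q} \otimes \C[V]$ is
$$
z_j = y_j^{qN} + \sum_{i=0}^{n-1} \gamma_i^q \, y_j^{qp^i} \,.
$$
On the other hand, $y_j$ is a root of \eqref{zeta}. Raising that relation to the $p^\nu$-th power gives
$$
0 = y_j^{qN} + \sum_{i=0}^{n-1} \zeta_{d-n+i}^{p^\nu} \, y_j^{qp^i}
$$
in $H^*(B')$. Thus $z_j = \sum_i f_i y_j^{qp^i}$, and each $z_j$ acts trivially on $K$. Since $k[Y] = K(z_1) \otimes \dots \otimes K(z_d)$, the map $K \otimes k[Y] \to K$ has a section. Equivalently, $K \to K \otimes C(Y)$ is null.

Say that $M \in \D(B')$ has exponent at most $a$ if $M \to M \otimes C(Y)^{\otimes a}$ is null. Suppose that $M' \to M \to M''$ is a cofiber sequence, where $M'$ and $M''$ have exponents at most $a'$ and $a''$. Then $M \to M \otimes C(Y)^{\otimes a''}$ factors through $M' \otimes C(Y)^{\otimes a''}$, so $M$ has exponent at most $a' + a''$.

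The object $K(f^{s+1})$ has a filtration with $s+1$ quotients, each a suspension of $K(f)$. The tensor product filtration of $\pi^* K_\s$ therefore has $|\s|+1 \le m$ quotients, each a sum of suspensions of $K$. So $\pi^* K_\s$ has exponent at most $m$. The lemma follows by composing with $\epsilon$, since $C(Y^{*m}) \simeq C(Y)^{\otimes m}$.
\end{proof}

The next lemma uses a cellular approximation to the diagonal of a simplex, as in the product inequality for Lusternik--Schnirelmann category.

\begin{lemma}
\label{lgeom}
If \eqref{dim} holds, then there is a $(G \times V)$-map
$$
Y^{*m} \longrightarrow J_r * S((d-1)\bar\rho) \,,
$$
where $G$ acts trivially on the unit sphere $S((d-1)\bar\rho)$.
\end{lemma}

\begin{proof}
Regard a vector in $L_j^{\oplus qm}$ as a sequence of $m$ blocks, each in $L_j^{\oplus q}$. Let $X$ be the space of tuples consisting of a point of $U/T$ and unit vectors $b_j \in L_j^{\oplus qm}$ over it, for $1 \le j \le d$, such that at most $m+d-1$ of the $md$ blocks are nonzero.

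The group $U$ acts freely on $X$. The quotient $X/U \subset (\C P^{qm-1})^d$ is a finite union of products of coordinate subspaces, and is a compact polyhedron of dimension at most $2q(m+d-1) - 2d$. The space $X/G$ is a bundle over $X/U$ whose fiber is a closed manifold of dimension $\dim U - \dim G$. By \eqref{dim}, it has the homotopy type of a CW complex of dimension at most $r-1$. Its classifying map to $BG$ thus deforms into the $(r-1)$-skeleton, and there is a $G$-map $X \to X_r$. So it suffices to construct the required map with $X$ in place of $X_r$ in the definition of $J_r$.

A point of $Y^{*m}$ is a formal convex combination $\sum_{i=1}^m \lambda_i w^i$ of points in one fiber of $Y$. Here $w^i$ has components $w^i_{j,v} \in L_j^{\oplus q}$, for $1 \le j \le d$ and $v \in V$, with $\sum_v \|w^i_{j,v}\|^2 = 1$ for each $j$. Divide $[0,1]$ into consecutive intervals of lengths $\lambda_1, \dots, \lambda_m$, and let $\mu_{ij}$ be the length of the intersection of the $i$-th interval with $[(j-1)/d, j/d]$. Then $\mu_{ij} \le \lambda_i$, $\sum_i \mu_{ij} = 1/d$, and at most $m+d-1$ of the $\mu_{ij}$ are nonzero. The vectors
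$$
b_{j,v} = \bigl(\sqrt{\mu_{1j}}\, w^1_{j,v}, \dots, \sqrt{\mu_{mj}}\, w^m_{j,v}\bigr) \in L_j^{\oplus qm}
$$
are therefore well defined and continuous on $Y^{*m}$, and $\sum_v \|b_{j,v}\|^2 = 1/d$. Put
$$
u_v = \min_j \|b_{j,v}\| \qquad\text{and}\qquad \sigma = \bigl(\|b_{j,v}\|^2 - \|b_{1,v}\|^2\bigr)_{2 \le j \le d,\ v \in V} \in (d-1)\bar\rho \,.
$$
Where $u_v > 0$, the normalized vectors $b_{j,v}/\|b_{j,v}\|$ define a point $x_v \in X$. Where $\sigma \ne 0$, we have the point $\sigma/\|\sigma\|$ of the sphere. If $\sigma = 0$, then $\|b_{j,v}\|$ is independent of $j$, so some $u_v$ is positive. We can thus form the point of the join with entries $(x_v)_{v \in V}$ and $\sigma/\|\sigma\|$, and with join coordinates proportional to $(u_v)_{v \in V}$ and $\|\sigma\|$. This defines a continuous equivariant map.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pfactor}]
We must show that the composite
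$$
K_\s \longrightarrow k \longrightarrow C(J_r * S((d-1)\bar\rho)) \simeq \Sigma^{(d-1)(N-1)} C(J_r)
$$
is null. Its pullback to $B'$ factors through $k \to C(Y^{*m})$ by Lemma~\ref{lgeom}, and so is null by Lemma~\ref{lnil}. By the Leray--Hirsch theorem, the direct image $\pi_* k$ is a finite sum of suspensions of $k$, with the unit as one summand. Hence $M \to \pi_* \pi^* M \simeq M \otimes \pi_* k$ has a retraction for every $M \in \D(B)$. A map with null pullback is therefore null.
\end{proof}

\section{Infinite cycles}

We can now prove the basic vanishing theorem, from which the others follow. Let $c$ be as in \eqref{const}.

\begin{thm}
\label{tmain}
Let $A$ be a commutative algebra in $\D(BG)$, and let $x \in \pi_t A$ survive to the $E^r$-term. If $\alpha \in H_j(V)$ has order less than $r-c$, and $j < N(r-1)$, then $\alpha(x)$ lifts.
\end{thm}

\begin{proof}
Put $h = r-c$. We may assume that $h \ge 1$, since otherwise $\alpha = 0$. Let $m$ be the least integer with $2qm \ge h+d$. Then $2qm \le h+d+2q-1$, so
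$$
2q(m+d-1) - 2d + \dim U - \dim G \le h + c - 1 = r-1 \,,
$$
which is \eqref{dim}.

By Lemma~\ref{lorder}(b) we have $\alpha = \alpha' \cap \omega^d$, where $\alpha'$ vanishes on $\mathfrak a_{2qm}$, and hence on $(\gamma_0^q, \dots, \gamma_{n-1}^q)^m$. By Propositions~\ref{plift} and~\ref{pfactor}, the class $\eta = \alpha' \cap \omega^{d-1}$ is the projection of a class $\tilde\eta \in \pi_{j+N-1}(k[J_r]_{hV})$ that lifts. The map $\psi$ of Proposition~\ref{pjoin} is $G$-equivariant, so $\psi_*(\tilde\eta) = \pm\alpha(x)$ also lifts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tA}]
By Lemma~\ref{lcomp} the given class is $\alpha(x)$ for some $\alpha \in H_j(V)$ with $j < (p^n - p^{n-1})(r-c)$. Then $j < N(r-1)$, and $\alpha$ has order less than $r-c$ by Lemma~\ref{lorder}(a). So Theorem~\ref{tmain} applies. We noted after \eqref{const} that $c=n$ for a torus.

Let $G$ be connected without $p$-torsion in its integral homology, and let $T_G$ be a maximal torus. By Borel \cite{Bo53}, \cite{Bo61}, the rank of $T_G$ is $n$ and $H^*(BT_G) \to H^*(G/T_G)$ is surjective. The Leray--Hirsch theorem then gives a section of $k[G/T_G] \to k$ in $\D(BG)$. On underlying modules this section is the class of a point, as $G/T_G$ is connected. Hence a class that lifts for $T_G$ also lifts for $G$. Since $x$ survives to the $E^r$-term for $T_G$ by naturality, the result follows from the case of a torus.
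\end{proof}

\begin{proof}[Proof of Theorem~\ref{tB}(a)]
Let $D = \F_p[\gamma_0, \dots, \gamma_{n-1}]$, with augmentation ideal $\mathfrak m$. The $D$-module $H^*(V)$ is finitely generated, say in degrees at most $b'$. Let $M \subset H^*(V)$ be the image of $H^*(\Sigma_N; \F_p(t))$. This is a $D$-submodule, and it depends only on the parity of $t$. By the Artin--Rees lemma there is a $b \ge 0$ such that
$$
M \cap \mathfrak m^{m+b} H^*(V) \subset \mathfrak m^m M
$$
for all $m$ and $t$.

Let $\theta \ne 0$ have index $j$. By Lemma~\ref{lcomp} and the hypothesis, $\theta$ is a functional on $M$ that vanishes on $\mathfrak m^m M$. It therefore extends to a class $\alpha \in H_j(V)$ that vanishes on $\mathfrak m^{m+b}H^*(V) = \mathfrak a_{2(m+b)}$. Since $\alpha \ne 0$, we have $j \le 2(N-1)(m+b) + b'$. Both hypotheses of Theorem~\ref{tmain} now hold for $r \ge 2m + c'$, where $c' = 2b + b' + c + 1$.
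\end{proof}

\begin{proof}[Proof of Theorem~\ref{tC}]
(a) Let $\ell = n+e$, where $e$ is so large that $(p^e-1)/(p-1) \ge r+c$. The composite of the innermost $e$ operations has index at most
$$
(p^e-1)(r-1) - (p^e-1)/(p-1) \,.
$$
By Lemma~\ref{lcomp} and Corollary~\ref{csurv}, applied to $(\Z/p)^e$, its value on $x$ survives to the $E^{2r+c}$-term. The composite of the remaining $n$ operations has index less than $(p^n-1)(r-1) < (p^n - p^{n-1}) \cdot 2r$. So the resulting class lifts, by the proof of Theorem~\ref{tA}.

(b) Write $x_\ell = \sum_i \phi_i^{p^\ell} \xi^{\ell+i}(x)$. The $\phi_i$ are $G$-invariant, so they lie in $E^2_{0,*}$. By part (a) for $r=2$, we can choose $\ell_1$, depending only on $G$, $p$ and $r$, such that $p^{\ell_1} \ge r$ and all $p^{\ell_1}$-th powers of invariant classes lift.

The representatives of $d^r(x)$ in the $E^2$-term are the obstruction classes of the extensions of $x$ over $X_r$. Choose an extension $x' \in \pi_t F(X_{r+}, A)^G$ whose obstruction class comes from $\delta \in H^r(BG; W)$. Along the attaching map of an $r$-cell, $x'$ pulls back to a class
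$$
x \otimes 1 + w \otimes \iota \in \pi_* A \otimes H^*(S^{r-1}) \,,
$$
where $w$ is the value of the obstruction cocycle on that cell. As in \cite[\S4]{BR05}, the Cartan formula shows that $\xi(x')$ pulls back to $\xi(x) \otimes 1 + w^p \otimes \iota$. It follows that $x_{\ell_1}$ survives to the $E^r$-term, and that $d^r(x_{\ell_1})$ is represented by the image of $\delta$ under the coefficient homomorphism
$$
w \longmapsto \sum_i \phi_i^{p^{\ell_1}} w^{p^{\ell_1+i}} = \Bigl(\sum_i \phi_i w^{p^i}\Bigr)^{p^{\ell_1}} \,.
$$
This homomorphism is zero on $W$, so $x_{\ell_1}$ survives to the $E^{r+1}$-term.

Next let $\ell \ge \ell_1$, and consider the Cartan formula for $\xi(\phi_i^{p^\ell} \cdot \xi^{\ell+i}(x))$. By instability, in a nonzero term the upper index of the operation on $\phi_i^{p^\ell}$ exceeds that of the $p$-th power operation by at most $r-1$. Both indices are divisible by $p^\ell \ge r$, so they are equal. Hence $\xi(x_\ell) = x_{\ell+1}$, and $x_\ell = \xi^{\ell-\ell_1}(x_{\ell_1})$. Since $(p-1)(r-1) < (p-1)r$, part (a) for the $E^{r+1}$-term shows that $x_\ell$ lifts once $\ell - \ell_1$ is large enough.
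\end{proof}

\begin{remark}
\label{rcochain}
Suppose that $0 \ne \zeta \in H^r(BG)$, with $r \ge 2$. The homotopy fiber of $\zeta \colon BG \to K(\F_p, r)$ is a fibration over $BG$ with fiber $K(\F_p, r-1)$. Let $A$ be its local system of cochain algebras. The spectral sequence of $A$ is the Serre spectral sequence, and the fundamental class $x \in \pi_{1-r}A$ has $d^r(x) = \pm\zeta \ne 0$. Here $\xi = Q^0$ is the zeroth Steenrod operation, so $\xi^\ell(x) = x$ for all $\ell$. The universal example of the next section maps to $A$, so $\xi^\ell$ is not $r$-permanent for $t = 1-r$. Thus the strict inequality in Theorem~\ref{tC}(a) is needed.
\end{remark}

\section{Universal examples}

We turn to the converse statements. They come from the Borel--Quillen localization method, applied to free algebras.

Let $R_r$ be the free commutative $S$-algebra on $X_{r+} \wedge S^t$, and let
$$
A_r = k \wedge R_r = \bigoplus_{w \ge 0} ((\Sigma^t k[X_r])^{\otimes w})_{h\Sigma_w} \,,
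$$
with its tautological class $x$. Each summand has finite homotopy groups. By Lemma~\ref{lsurv}, an operation $\theta$ is $r$-permanent if and only if $\theta(x)$ lifts in the corresponding summand of $A_r$.

Let $P \subset G$ be a finite abelian $p$-subgroup of rank $n$, and let $V_0 \cong V$ be its maximal elementary abelian subgroup. The space $X_r/P$ is a bundle over the $(r-1)$-skeleton of $BG$, with fiber $G/P$. So $X_r$ is $P$-homotopy equivalent to a finite simplicial complex $X$ with a free simplicial $P$-action, such that
$$
\dim X \le r - 1 + \dim G \,.
$$
Let $\Phi \subset X^w$ be the set of $w$-tuples whose underlying multiset is $V_0$-invariant. After subdivision, $(X^w, \Phi)$ is a finite $(P \times \Sigma_w)$-CW pair.

\begin{lemma}
\label{lloc}
Let $\theta \in H_j(\Sigma_w; \F_p(t))$ be $r$-permanent. Then there is an $H^*(P)$-linear map
$$
\Theta \colon H^*(P) \otimes H^*(\Sigma_w; \F_p(t)) \longrightarrow H^*(P)
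$$
of degree $-j$, such that $\Theta(1 \otimes z) = \langle z, \theta \rangle$ for $|z| = j$, and such that $\Theta$ vanishes on every class that maps to zero in the Borel cohomology $H^*_{P \times \Sigma_w}(\Phi; \F_p(t))$.
\end{lemma}

\begin{proof}
A lift of $\theta(x)$ restricts to a map $\Sigma^j k \to (k[X^w] \otimes \F_p(t))_{h\Sigma_w}$ in $\D(BP)$. Composition with it is an $H^*(P)$-linear map
$$
H^*_{P \times \Sigma_w}(X^w; \F_p(t)) \longrightarrow H^{*-j}(P) \,.
$$
We obtain $\Theta$ by first pulling back along $X^w \to *$. The formula for $\Theta(1 \otimes z)$ follows by forgetting the $P$-action.

Let $\varpi \in H^*(P)$ be the product of the first Chern classes of all characters of $P$ that are nontrivial on $V_0$. These are nonzero linear forms in a polynomial subalgebra over which $H^*(P)$ is free, so $\varpi$ is not a zero divisor. The isotropy group of a cell outside $\Phi$ projects to a subgroup of $P$ that does not contain $V_0$. Some character is trivial on that subgroup and nontrivial on $V_0$, so $\varpi$ restricts to zero on the isotropy group. Hence a power of $\varpi$ annihilates $H^*_{P \times \Sigma_w}(X^w, \Phi; \F_p(t))$. If a class vanishes on $\Phi$, then its image under $\Theta$ is annihilated by a power of $\varpi$, and so is zero.
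\end{proof}

\begin{proof}[Proof of Theorem~\ref{tB}(b)]
Take $P = V_0$, identify it with $V$, and let $w = N$. Then $\Phi$ consists of the enumerations of the $V$-orbits in $X$. The map $u \mapsto (vu)_{v \in V}$ identifies $\Phi$ with $(V \times \Sigma_N) \times_{V \times V} X$, where the diagonal subgroup of $V \times V$ acts trivially on $X$. The Borel construction on $\Phi$ is therefore $BV \times X/V$. Its map to $BP$ is the projection, and its map to $B\Sigma_N$ is the composite
\begin{equation}
BV \times X/V \longrightarrow BV \times BV \longrightarrow BV \longrightarrow B\Sigma_N \,,
\label{fixed}
\end{equation}
where the middle map is the multiplication.

If $z \in H^j(\Sigma_N; \F_p(t))$ restricts to zero on $V$, then it vanishes on $\Phi$, so $\langle z, \theta \rangle = 0$ by Lemma~\ref{lloc}. Thus $\theta$ comes from $H_j(V)$, and Lemma~\ref{lcomp} gives the first claim.

Let $g_i = 1 \otimes \gamma_i - \gamma_i \otimes 1 \in H^*(P) \otimes H^*(\Sigma_N)$. On $V$ the class $\gamma_i$ is a polynomial in first Chern classes of characters. By \eqref{fixed}, $g_i$ therefore restricts to an element of $H^*(V) \otimes H^{\ge 2}(X/V)$. If $2m \ge r + \dim G$, then $2m > \dim X$, so every monomial $g^\s$ with $|\s| = m$ vanishes on $\Phi$. For every $z$ such that $\gamma^\s z$ has degree $j$, we get
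$$
0 = \Theta(g^\s z) = \langle \gamma^\s z, \theta \rangle \,,
$$
because $\Theta(1 \otimes z') = 0$ for $|z'| < j$. Hence $\theta \cap \mathfrak d^m = 0$.
\end{proof}

\begin{remark}
\label{rslope}
Let $m$ be the least integer with $2m \ge r + \dim G$, and let $t$ be even. The class $\gamma_{n-1}^m$ is nonzero on $V$, so by Lemma~\ref{lcomp} it pairs nontrivially with some $n$-fold composite. That composite has index $2m(p^n - p^{n-1}) \le (p^n - p^{n-1})(r + \dim G + 1)$, and it is not $r$-permanent.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{tB}(c)]
Let $\mathcal O = \bigoplus_w H_*(\Sigma_w; \F_p(t))$, graded as the homotopy of the free commutative $k$-algebra $k\{x\}$ on a class of degree $t$. It is a bicommutative Hopf algebra, with coproduct defined by
$$
\theta(x + x') = \sum \theta'(x)\,\theta''(x') \,.
$$
After adding a large even multiple of the weight to the degree, it is connected and of finite type. As a graded commutative algebra it is free on certain composites of Dyer--Lashof operations \cite[IX.2.1]{BMMS86}, and these are primitive. Its primitives are thus spanned by these generators and their iterated $p$-th powers. In particular, they are spanned by composites.

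Let $\mathcal P \subset \mathcal O$ be the span of the operations that are $r$-permanent for some $r$. The classes in $\pi_* A_r$ that lift are closed under products and Dyer--Lashof operations. So $\mathcal P$ is a subalgebra, and by Theorem~\ref{tA} it contains all composites of length at least $n$. If $p^n$ does not divide $w$, then $\Phi$ is empty, and Lemma~\ref{lloc} shows that $\mathcal P$ is zero in weight $w$.

We claim that $\mathcal P$ is a sub Hopf algebra. Let $\theta$ be $r$-permanent, and apply it to $x + x'$ in $A_r \otimes k\{x'\}$, where $G$ acts trivially on the second factor. As an object of $\D(BG)$, this is a sum of suspensions of $A_r$, indexed by a basis of $\mathcal O$. If the $\theta''$ are distinct members of that basis, it follows that each $\theta'(x)$ is an infinite cycle in $A_r$. So the coproduct takes $\mathcal P$ into $\mathcal P \otimes \mathcal O$, and by cocommutativity into $\mathcal P \otimes \mathcal P$.

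A connected bicommutative Hopf algebra of finite type is primitively generated if and only if all $p$-th powers of positive degree elements vanish in its dual \cite[4.20]{MM65}. This condition passes from the dual of $\mathcal O$ to its quotient, the dual of $\mathcal P$. Hence $\mathcal P$ is generated by primitives of weight divisible by $p^n$. These are linear combinations of composites of length at least $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tB}(d)]
Take $P = G = (\Z/p^2)^n$, $r = n$, $w = N$ and $t=0$. If the $N$-th power operation were $r$-permanent, then Lemma~\ref{lloc} would give a map $\Theta$ with $\Theta(1) = 1$. Let $a \in H^n(G)$ be the product of the elements of a basis for $H^1(G)$. It is nonzero, and it is inflated from $G/V_0$.

The group $\Sigma_N$ acts freely on $\Phi$, with quotient $X/V_0$, and $G/V_0$ acts freely on this quotient. So the map from the Borel construction on $\Phi$ to $B(G/V_0)$ factors through $X/G$, which has dimension at most $n-1$. Thus $a \otimes 1$ vanishes on $\Phi$, and $a = \Theta(a \otimes 1) = 0$. This is a contradiction.
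\end{proof}

\section{Consequences and comments}

We end with a consequence for the spectral sequence as a whole, and two comments on special cases and hypotheses.

\begin{cor}
Let $G$ be a compact Lie group.

{\rm(a)} There is an integer $\ell$ such that, for every $G$-equivariant commutative $S$-algebra $R$, the $p^\ell$-th power of each invariant class in $H_*(R)$ comes from $H^c_*(R^{hG})$.

{\rm(b)} If $H_*(R)$ is a finitely generated $\F_p$-algebra, then \eqref{ss} collapses at a finite stage.
\end{cor}

\begin{proof}
(a) This is the case $r=2$, $a_1 = \dots = a_\ell = 0$ of Theorem~\ref{tC}(a), whose proof shows that the class lifts.

(b) The group $G$ acts on $H_*(R)$ through the finite group $\pi_0 G$. By Noether's theorem and part (a), $H_*(R)$ is finite over a finitely generated subalgebra $A_0$ of classes that lift. We now follow Venkov's finite generation argument. Since $U/G$ is a finite complex, $H^*(U/G; H_*(R))$ is finite over $A_0$. The Serre spectral sequence of $U/G \to BG \to BU$ then shows that the $E^2$-term of \eqref{ss} is a Noetherian module over $H^*(BU) \otimes A_0$. This algebra acts on the whole spectral sequence. So the groups of boundaries form an increasing chain of submodules of the $E^2$-term, and the chain terminates.
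\end{proof}

For $G = \T^n$ the least exponent in (a) is $\ell = n$. Indeed, the circle case of Theorem~\ref{tmain} lifts $x^p$ to $A^{h\T}$, which is a commutative $k$-algebra with $\T^{n-1}$-action, and one can repeat the argument. Theorem~\ref{tB}(c) excludes a smaller exponent. By the last part of the proof of Theorem~\ref{tA}, the same holds for connected groups without $p$-torsion in their integral homology. By Theorem~\ref{tB}(d), it fails for $(\Z/p^2)^n$ when $n \ge 2$.

Finally, commutativity cannot be weakened to an $E_m$-algebra structure for any finite $m$. In the free $E_m$-algebra, the space $X^w$ of Section~6 is replaced by its product with the space of ordered configurations of $w$ points in $\R^m$. The latter is equivalent to a finite free $\Sigma_w$-complex, so for $w \ge 1$ the product is equivalent to a finite free $(P \times \Sigma_w)$-complex. The proof of Lemma~\ref{lloc} then applies with $\Phi$ empty. Hence, for every $r$, each nonzero $E_m$-operation of positive weight fails to give an infinite cycle on some class that survives to the $E^r$-term.

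\end{document}
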